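\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\title{Rigidity Sequences from a Biased Coin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, del Junco, Lema\'nczyk, and Rosenblatt showed, by separate
methods, that sequences with ratios tending to infinity, sequences with
whole number ratios, and denominators of continued fractions are rigidity
sequences for weakly mixing transformations. We obtain all three from one
random series with independent digits. The argument takes a few lines, and
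it proves the later theorem of Adams and of Fayad and Thouvenot at the same
time. We also give short proofs of the four authors' results on slowly
growing rigidity sequences, on disjoint rigidity, and on non-recurrence
along rapidly growing sequences.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{intro}

Let $T$ be an invertible measure-preserving transformation of a non-atomic
Lebesgue probability space $(X,\mathcal B,p)$, and let $(n_m)$ be an
increasing sequence of positive integers. One calls $T$ {\em rigid along}
$(n_m)$ if $\|f\circ T^{n_m}-f\|_2\to0$ for every $f\in L_2(X,p)$. One calls
$T$ {\em non-recurrent along} $E\subset\Z$ if some set $C$ of positive
measure is disjoint from $T^nC$ for every $n\in E$. Bergelson, del Junco,
Lema\'nczyk, and Rosenblatt~\cite{BJLR} studied when these properties are
compatible with weak mixing. Their article does not label any one statement
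as its main theorem. We take it to be the following, which collects their
central existence results.

\begin{thm}\label{main}
In each of the following cases, some weakly mixing transformation is rigid
along $(n_m)$:
\begin{enumerate}
\item $n_{m+1}/n_m\to\infty$;
\item $n_m$ divides $n_{m+1}$ for every $m$;
\item $(n_m)$ is the sequence of denominators in the continued fraction
expansion of an irrational number.
\end{enumerate}
\end{thm}

In \cite{BJLR}, case (1) comes from a theorem of Eggleston~\cite{Egg}, case
(2) from a measure on a product of finite sets, and case (3) from cocycles
over a rotation, a Denjoy--Koksma inequality, and a theorem of Herman on
coboundaries. Eisner and Grivaux~\cite{EG} independently obtained (1), (2),
and some instances of (3).

Write $\T=\R/\Z$, let $\|x\|$ be the distance from $x$ to $\Z$, and set
\[
\cR(n_m)=\{x\in\T:\ \|n_mx\|\to0\}.
\]
This is a subgroup of $\T$, and in all three cases it is infinite. So the
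statement to prove is this one.

\begin{thm}\label{general}
If $\cR(n_m)$ is infinite, then some weakly mixing transformation is rigid
along $(n_m)$.
\end{thm}

Theorem~\ref{general} answers a question in \cite{BJLR}, and it is known.
Adams~\cite{Adams} proved it by an involved cutting and stacking
construction. Fayad and Thouvenot~\cite{FT} gave a much simpler proof. They
build measures with $2^k$ atoms by a double induction, moving one atom at a
time while maintaining three hypotheses on the measures, and then take a weak
limit. Badea and Grivaux~\cite{BG} and Ackelsberg~\cite{Ack} refined and
extended that scheme. Badea, Grivaux, and Matheron~\cite{BGM} recovered the
theorem from a characterization of rigidity sequences proved by Baire
category methods.

Our proof writes the measure down at once, as the distribution of
$\sum_k\xi_kx_k$. Here the $x_k$ are rapidly decreasing elements of
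$\cR(n_m)$, and the $\xi_k$ are independent digits, equal to $1$ with
probability $1/(k+1)$ and to $0$ otherwise. There are no atoms because the
sum of these probabilities diverges. There is rigidity because the
probabilities tend to zero and, for each $m$, at most one $\|n_mx_k\|$ exceeds
$2^{-k}$. The whole construction is Lemma~\ref{series} and
Proposition~\ref{key}; Remark~\ref{credit} says which ideas are borrowed.

Section~\ref{generalities} reviews the classical passage from measures to
Gaussian systems. Theorems~\ref{main} and~\ref{general} are proved in
Sections~\ref{randomseries} and~\ref{threecases}. The remaining pages, which
are not needed for these theorems, reprove three more results of \cite{BJLR}.
\medskip

\noindent{\bf a)} The density of a rigidity sequence for a weakly mixing
transformation can tend to zero arbitrarily slowly, and such a sequence need
not be a Sidon set. See Proposition~\ref{slow}.
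\medskip

\noindent{\bf b)} Every rigid weakly mixing $T$ has a rigid weakly mixing
partner $S$ with $T\times S$ not rigid. See Proposition~\ref{disjoint}.
\medskip

\noindent{\bf c)} If $\sum_m n_m/n_{m+1}<\infty$, then one weakly mixing
transformation is IP-rigid along $(n_m)$ and non-recurrent along its non-zero
translates. See Proposition~\ref{nonrec}.
\medskip

We do not revisit the rank one constructions, the category results, or the
obstructions to rigidity in \cite{BJLR}. No result of that article, or of its
successors, is used in our proofs.

\section{\bf Generalities on Gaussian Systems}\label{generalities}

For a finite measure $\nu$ on $\T$, put
$\widehat\nu(n)=\int e^{2\pi inx}\,d\nu(x)$. We call $\nu$ {\em continuous}
if it has no atoms. The spectral measure $\nu_f$ of $f\in L_2(X,p)$ is given
by $\widehat{\nu_f}(n)=\langle f\circ T^n,f\rangle$. We use two textbook
facts (see \cite{CFS}). First, $T$ is weakly mixing exactly when $\nu_f$ is
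continuous for every mean-zero $f$. Second, for a fixed measure $\omega$, the
functions with $\nu_f\ll\omega$ form a closed subspace.

Let $\nu$ be a continuous probability measure on $\T$, and let $\nu_s$ be the
average of $\nu$ and its reflection in $0$. Give $\R^\Z$ the probability
measure under which the coordinates $Y_n$ form a centered stationary Gaussian
process with covariance $\E(Y_nY_0)=\widehat{\nu_s}(n)$. This is a non-atomic
Lebesgue space. Let $G_\nu$ be the shift, so that $Y_n=Y_0\circ G_\nu^n$. For
all $j,n\in\Z$,
\begin{equation}\label{increment}
\|Y_{n+j}-Y_j\|_2^2=4\int\sin^2(\pi nx)\,d\nu(x)
\le4\pi^2\int\|nx\|^2\,d\nu(x).
\end{equation}
The next proposition is classical, and all the spectral proofs mentioned in
the introduction rely on it. We include the argument for completeness.

\begin{prop}\label{gauss}
Let $\nu$ be a continuous probability measure on $\T$.
\smallskip

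\noindent a) Every mean-zero $f$ has
$\nu_f\ll\sum_{k\ge1}2^{-k}\nu_s^{*k}$. Hence $G_\nu$ is weakly mixing.
\smallskip

\noindent b) If $\|Y_{n_m}-Y_0\|_2\to0$, then $G_\nu$ is rigid along $(n_m)$.
\end{prop}
\begin{proof}
The functions $e^{iL}$, where $L=\sum_ja_jY_j$ is a finite real linear
combination, span a dense subspace of $L_2$. So b) follows from
\[
\|e^{iL}\circ G_\nu^n-e^{iL}\|_2\le\|Y_n-Y_0\|_2\sum_j|a_j|.
\]
For a), note that $\nu_L=|\sum_ja_je^{2\pi ijx}|^2\,\nu_s$, and that
\[
\langle e^{iL}\circ G_\nu^n,e^{iL}\rangle
=\exp\bigl(-\tfrac12\|L\circ G_\nu^n-L\|_2^2\bigr)
=\exp\bigl(\widehat{\nu_L}(n)-\|L\|_2^2\bigr).
\]
Thus $e^{iL}-\E e^{iL}$ has spectral measure
$e^{-\|L\|_2^2}\sum_{k\ge1}\nu_L^{*k}/k!$, with $\nu_L\ll\nu_s$. These
functions span a dense subspace of the mean-zero functions, and convolution
powers of $\nu_s$ are continuous.
\end{proof}

\section{\bf Constructions of Rigidity Sequences}\label{constructions}

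\subsection{\bf A Random Series}\label{randomseries}

Fix independent random variables $\xi_1,\xi_2,\ldots$ with values in
$\{0,1\}$ and $\mathbb P(\xi_k=1)=1/(k+1)$.

\begin{lem}\label{series}
Suppose that
\begin{equation}\label{halving}
x_1\le\tfrac12\quad\text{and}\quad 0<x_{k+1}<\tfrac12x_k\ \text{ for all }k.
\end{equation}
Then $Z=\sum_k\xi_kx_k$ has a continuous distribution on $\T$.
\end{lem}
\begin{proof}
We have $0\le Z<1$. Since $x_k>\sum_{j>k}x_j$, the value of $Z$ determines
the digits $\xi_k$. Any one sequence of digits has probability at most
$\prod_{k\ge1}\frac k{k+1}=0$.
\end{proof}

\begin{prop}\label{key}
If $\cR(n_m)$ is infinite, then there is a continuous probability measure
$\nu$ on $\T$ with $\int\|n_mx\|\,d\nu(x)\to0$.
\end{prop}
\begin{proof}
An infinite subgroup of $\T$ has arbitrarily small positive elements. So we
can choose $x_k\in\cR(n_m)$ satisfying \eqref{halving}, and integers
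$0=M_1<M_2<\cdots$, such that
\begin{equation}\label{window}
\|n_mx_k\|\le2^{-k}\quad\text{unless}\quad M_k<m\le M_{k+1}.
\end{equation}
Indeed, given $M_k$, take $x_k$ small enough to handle the finitely many
$m\le M_k$, and then use $\|n_mx_k\|\to0$ to find $M_{k+1}$.

Let $\nu$ be the distribution of $Z=\sum_k\xi_kx_k$, which is continuous by
Lemma~\ref{series}. If $M_j<m\le M_{j+1}$, then by the triangle inequality
and \eqref{window},
\[
\E\|n_mZ\|\le\sum_{k=1}^\infty\frac{\|n_mx_k\|}{k+1}
\le\frac1{j+1}+\sum_{k=1}^\infty\min\bigl(2^{-k},\|n_mx_k\|\bigr).
\]
As $m\to\infty$ we have $j\to\infty$, and the last sum tends to zero by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $\nu$ from Proposition~\ref{key}. Since $\|x\|^2\le\|x\|$, inequality
\eqref{increment} gives $\|Y_{n_m}-Y_0\|_2\to0$. By Proposition~\ref{gauss},
$G_\nu$ is weakly mixing and rigid along $(n_m)$.
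\end{proof}

\begin{rem}\label{credit}
a) Convolutions of two-point measures with weights $1/(k+1)$ are used in
\cite[Section 3.3]{BJLR} for $n_m=2^m$; see also \cite[Proposition 3.9]{EG}
for case (2). A remark in that section of \cite{BJLR} proposes, for general
$(n_m)$, to look for weights $b_k\to0$ and points $x_k$ with
$\sum_kb_k=\infty$ and $\sum_kb_k\|n_mx_k\|^2\to0$. What we add is that such
points exist whenever $\cR(n_m)$ is infinite, so that this plan proves
Theorem~\ref{general} in full.
\medskip

\noindent b) The selection \eqref{window} is a standard gliding hump.
Alternately choosing a close point and a late time is also the basic step of
\cite{FT}, and Mazur's theorem plays a related role in \cite{BGM}.
Liu~\cite{Liu}, following Grivaux~\cite{Grivaux}, uses such windows with fair
digits under a divisibility hypothesis. The saving over \cite{FT} is that no
measure enters our induction. Only the numbers $x_k$ and $M_k$ are chosen,
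and independence does the rest.
\end{rem}

\begin{rem}
If the series for $Z$ is started at $k=K$, the same proof gives in addition
$\sup_m\E\|n_mZ\|\le\frac1{K+1}+2^{1-K}$. So $\sup_m|\widehat\nu(n_m)-1|$
can be made as small as we like, which is the refinement of Badea and
Grivaux~\cite[Theorem 2.3]{BG}.
\end{rem}

\subsection{\bf The Three Cases}\label{threecases}

For case (1) we need the classical device of successive rounding, which goes
back at least to Eggleston~\cite{Egg} and Erd\H os and Taylor~\cite{ET}.

\begin{lem}\label{round}
If $n_{m+1}/n_m\to\infty$, then there are arbitrarily small $y>0$ such that
$\|n_my\|\le2n_m/n_{m+1}$ for all $m$.
\end{lem}
\begin{proof}
Take any $k$ such that $n_{m+1}\ge2n_m$ for $m\ge k$. Put $t_k=1/n_k$ and
$t_{m+1}=\lceil n_{m+1}t_m\rceil/n_{m+1}$ for $m\ge k$. Then
$0\le t_{m+1}-t_m<1/n_{m+1}$, so $t_m$ converges to some $y$ with
$0\le y-t_m\le2/n_{m+1}$. As $n_mt_m\in\Z$, this gives the bound for $m\ge k$.
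It also gives $0<y\le2/n_k$, and hence the bound for $m<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{general}, we need only see that $\cR(n_m)$ is infinite. In
case (1), it contains the numbers $y$ of Lemma~\ref{round}. In case (2), it
contains every $1/n_k$. In case (3), the irrational number $\alpha$ satisfies
$\|n_m\alpha\|<1/n_{m+1}$, so $\cR(n_m)$ contains all multiples of $\alpha$.
\end{proof}

\begin{rem}
a) Theorem~\ref{general} also covers every sequence along which an ergodic
$T$ with discrete spectrum is rigid. Such a $T$ has infinitely many
eigenvalues $e^{2\pi ix}$, and each has $x\in\cR(n_m)$.
\medskip

\noindent b) In cases (2) and (3) even the selection \eqref{window} can be
skipped. In case (2), take $x_k=1/n_{2k}$. In case (3), put
$\theta_j=\|n_j\alpha\|$ and take $x_k=\theta_{2k}$. The usual recurrences
give $n_{j+2}\ge2n_j$ and $\theta_{j+2}<\theta_j/2$, and for $i\le j$ we have
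\[
\|n_i\theta_j\|=\|n_j\theta_i\|=\|n_in_j\alpha\|
\le n_i\theta_j\le n_i/n_{j+1}\le2^{-(j-i)/2}.
\]
So in both cases \eqref{halving} holds and $\|n_mx_k\|\le2^{-|m-2k|/2}$.
This gives an explicit measure, with the rate
\[
\E\|n_mZ\|\le\sum_{k\ge1}\frac{2^{-|m-2k|/2}}{k+1}=O(1/m).
\]
\end{rem}

\subsection{\bf Slow Growth}\label{growth}

The next statement is proved for infinitely many $N$ in
\cite[Section 3.1.3]{BJLR}. The version for all large $N$ is due to
Adams~\cite{Adams}.

\begin{prop}\label{slow}
Let $d_N\to0$. Some weakly mixing transformation is rigid along a sequence
$(n_m)$ with $\#\{m:n_m\le N\}>Nd_N$ for all large $N$. This sequence can be
taken not to be a Sidon set.
\end{prop}
\begin{proof}
Choose $1=N_0<N_1<\cdots$ with $d_N+1/N<2^{-k}$ whenever $k\ge1$ and
$N\ge N_k$. Let $(n_m)$ list the multiples of $2^k$ in $[N_k,N_{k+1})$, for
$k=0,1,\ldots$. Every $2^{-k}$ lies in $\cR(n_m)$, so Theorem~\ref{general}
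applies. If $k\ge1$ and $N_k\le N<N_{k+1}$, the sequence contains all
multiples of $2^k$ in $[1,N]$, and their number exceeds $2^{-k}N-1>Nd_N$.
Finally, a Sidon set has $O(\log N)$ elements in $[1,N]$ (see \cite{LR}), and
we may assume that $d_N\ge N^{-1/2}$.
\end{proof}

\subsection{\bf Products that are not Rigid}\label{products}

In \cite[Section 3.3.1]{BJLR} the following is deduced from work of Salem and
LaFontaine, by passing to the real line and dilating at random. A generalized
Riesz product gives it directly. Such products were used to build rigid
measures by Grivaux~\cite{GrivauxIP}. Here {\em rigid} means rigid along some
sequence, and $L_{2,0}$ denotes the mean-zero functions.

\begin{prop}\label{disjoint}
If $T$ is rigid and weakly mixing, then there is a rigid weakly mixing $S$
such that $T\times S$ has absolutely continuous spectrum on
$L_{2,0}\otimes L_{2,0}$. In particular, $T\times S$ is not rigid.
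\end{prop}
\begin{proof}
Let $\mu$ be the spectral measure of a unit vector of maximal spectral type
for $T$ in $L_{2,0}$. It is continuous, so by Wiener's lemma the Ces\`aro
averages of $r\mapsto|\widehat\mu(u+jr)|^2$ tend to zero whenever $u,j\in\Z$
and $j\ne0$. Starting from $D_0=0$, we can therefore choose integers
$r_k>2D_{k-1}$, and put $D_k=D_{k-1}+kr_k$, in such a way that
\begin{equation}\label{small}
\sum_{|u|\le D_{k-1}}\ \sum_{0<|j|\le k}|\widehat\mu(u+jr_k)|^2<2^{-k}.
\end{equation}
Let $F_k(x)=\sum_{|j|\le k}(1-\frac{|j|}{k+1})e^{2\pi ijx}$ be the Fej\'er
kernel. Put $P_0=1$ and $P_k(x)=P_{k-1}(x)F_k(r_kx)$. Then $P_k$ is an even,
non-negative trigonometric polynomial of degree $D_k$. Since $r_k>2D_{k-1}$,
\[
\widehat{P_k}(u+jr_k)=\Bigl(1-\frac{|j|}{k+1}\Bigr)\widehat{P_{k-1}}(u)
\qquad(|u|\le D_{k-1},\ |j|\le k),
\]
and its other coefficients vanish. So the measures $P_k\,dx$ converge weakly
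to a symmetric probability measure $\nu$ with
$\widehat\nu(r_k)=k/(k+1)$. Every $n\ne0$ with $\widehat\nu(n)\ne0$ is one of
the frequencies in \eqref{small} for some $k$. Thus
$\sum_n|\widehat\mu(n)\widehat\nu(n)|^2\le2$, and $\mu*\nu$ is absolutely
continuous.

If $\nu$ had an atom, then $\mu$ would be absolutely continuous too, which
the rigidity of $T$ and the Riemann--Lebesgue lemma forbid. So $\nu$ is
continuous. By Proposition~\ref{gauss}, $S=G_\nu$ is weakly mixing and rigid
along $(r_k)$. For mean-zero $f$ and $g$, the spectral measure of $f\otimes g$
is
\[
\nu_f*\nu_g\ll\sum_{k\ge1}2^{-k}\,\mu*\nu^{*k},
\]
which is absolutely continuous. These tensors span a dense subspace of
$L_{2,0}\otimes L_{2,0}$. The last assertion follows from the
Riemann--Lebesgue lemma.
\end{proof}

\section{\bf Non-Recurrence}\label{nonrecurrence}

One calls $T$ {\em IP-rigid} along $(n_m)$ if $T^\sigma\to Id$ strongly,
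where $\sigma=\sum_{m\in F}n_m$, the set $F$ is finite and non-empty, and
$\min F\to\infty$. The series of Lemma~\ref{series} also gives the
non-recurrence theorem of \cite[Section 4]{BJLR}. The time $0$ must of course
be omitted if it occurs among the $n_m+k$.

\begin{prop}\label{nonrec}
Suppose that $\sum_mn_m/n_{m+1}<\infty$. Then there is a weakly mixing $T$
that is IP-rigid along $(n_m)$ and, for every $K\ge1$, is non-recurrent along
\[
E_K=\{n_m+k:\ m\ge1,\ 0<|k|\le K\}\setminus\{0\}.
\]
\end{prop}
\begin{proof}
As $y\to0$ through the numbers of Lemma~\ref{round}, dominated convergence
gives $\sum_m\|n_my\|\to0$. So there are $x_k$ satisfying \eqref{halving}
with $\sum_m\|n_mx_k\|\le2^{-k}$. Let $\nu$ be the distribution of
$Z=\sum_k\xi_kx_k$. Then $T=G_\nu$ is weakly mixing, by Lemma~\ref{series}
and Proposition~\ref{gauss}. Since $\|n_mZ\|\le\sum_k\|n_mx_k\|$, inequality
\eqref{increment} gives
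\begin{equation}\label{summable}
\sum_m\|Y_{n_m+j}-Y_j\|_2\le2\pi\qquad(j\in\Z).
\end{equation}
For $\sigma=\sum_{m\in F}n_m$ we have
$\|Y_\sigma-Y_0\|_2\le\sum_{m\in F}\|Y_{n_m}-Y_0\|_2$. So IP-rigidity follows
from \eqref{summable} and the estimate proving Proposition~\ref{gauss} b).

By \eqref{summable}, almost surely $Y_{n_m+j}\to Y_j$ for every $j$. Also,
almost surely $Y_n\ne Y_0$ for every $n\ne0$, because $Y_n-Y_0$ is Gaussian
and has positive variance by \eqref{increment} and the continuity of $\nu$.
Hence, almost surely, $Y_0$ lies outside the closure of $\{Y_n:n\in E_K\}$.
It follows that for some interval $I$ with rational endpoints, the set
\[
C=\{Y_0\in I\}\cap\bigcap_{n\in E_K}\{Y_n\notin I\}
\]
has positive measure. If $\omega\in C$ and $n\in E_K$, then
$Y_0(T^n\omega)=Y_n(\omega)\notin I$, so $T^n\omega\notin C$.
\end{proof}

\begin{rem}
The idea of getting non-recurrence from summable errors in a Gaussian system
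is from \cite{BJLR}. Using almost sure convergence avoids the estimates on
level sets and the product systems employed there. Non-recurrence for wider
classes of sequences is proved by Grivaux~\cite{Grivaux} and Liu~\cite{Liu}.
\end{rem}

\end{document}
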